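# The rate of smearing of chaos in sandwich *pp*-waves

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical work has shown that geodesic chaos in non-homogeneous sandwich *pp*-waves fades as the wave becomes shorter. We prove a two-sided law for this effect, valid for every degree $n\ge3$ of the wave and for a general class of profiles. For a ring of test particles, the largest number of radial bounces and the logarithm of the number of changes of outcome channel are both comparable to one explicit quantity. Along a sequence of waves approaching an impulse, this quantity is proportional to $a^\gamma$, where $a$ is the duration,
$$\gamma=\frac{n+2+2p}{(n+2)(p+2)},$$
and $p$ is the order to which the profile vanishes at the wavefront. It follows that every such wave, however short, produces arbitrarily many levels of the fractal structure far enough from its axis. No numerical integration is used.

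## 1 Introduction

The *pp*-waves of Brinkmann [1] are among the most thoroughly studied radiative solutions of Einstein's equations. In vacuum their metric is [2]
$$ds^2=2\,d\zeta\,d\bar\zeta-2\,du\,dv-(f+\bar f)\,du^2, \tag{1}$$
with $f(u,\zeta)$ holomorphic in $\zeta$. A quadratic $f$ gives plane waves, in which the transverse geodesic equations are linear. The non-homogeneous waves, with $f$ proportional to $\zeta^n$ and $n\ge3$, behave very differently.

For a constant profile the transverse motion is that of a particle in the saddle potential $\frac1n\mathrm{Re}\,\zeta^n$. Its complicated invariant sets were analysed by Conley, Rod and Churchill [3–5]. Podolský and Veselý [6] carried this over to geodesics and exhibited fractal boundaries between the $n$ channels leading to the singularity. The Wada property of these boundaries has since been tested numerically [7], most recently for $3\le n\le10$ [8], again with a constant profile. For variable profiles, Flores and Sánchez [9] proved that some geodesics reach infinity along the channels in finite time; Cairo [10] has given another proof.

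Waves of finite duration $a$ were considered by Podolský and Veselý in [11]. They observed that the fractal is cut off at a finite level, which drops as $a\to0$, and called this the smearing of chaos. For the square profile with $n=3$ they computed numerically the durations needed for the first six levels. We know of no proof that a sandwich wave produces many levels, and of no estimate of their number.

The purpose of this paper is to determine the rate of smearing, with upper and lower bounds of the same order. Several tools are borrowed. The change of variables in section 3 is the classical one for Emden–Fowler equations [12], and we use an identity of Pohozaev type. Lemma 1 is a version of the escape estimates of [9, 10]. Sectors and symmetric orbits were used for the constant profile in [3–5]. Coding orbits by numbers of oscillations goes back to the Sitnikov problem [13], and following arcs of initial data is the method of topological horseshoes [14]. All the statements we need are proved below.

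Section 2 states the result. In section 3 we reduce the problem to a wave with an almost constant profile, and in section 4 we describe how geodesics cross the symmetry lines of the potential. Section 5 constructs a special geodesic needed for even $n$. In section 6 we show that a family leaving one sector always contains a geodesic that escapes through a prescribed other sector. Section 7 iterates this step and completes the proof.

## 2 Geodesics in sandwich waves and the law of smearing

Let $f=\frac2n h_a(u)\zeta^n$ with $n\ge3$. Geodesics crossing the wave can be parametrized by $u$, and their transverse motion obeys $\zeta''+h_a(u)\bar\zeta^{\,n-1}=0$ [11]. We take $h_a=0$ for $u<0$, and
$$h_a(u)=\frac Aa\,h\Big(\frac ua\Big)\quad(0\le u\le a),\qquad h(u)=u^pk(u),\quad k(0)=1. \tag{2}$$
Here $A>0$, $p\ge0$ is an integer, and $k$ is smooth and positive on $[0,1]$. For fixed $A$, the limit $a\to0$ is an impulse.

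Only events with $u\le a$ are counted, and nothing is assumed about $u>a$. Thus $u=a$ may be the rear edge of the wave, as for the square profile $h=1$, or an instant inside a longer wave.

As in [11], we consider a ring of particles at rest in front of the wave. Measuring $u$ in units of $a$, and $\zeta$ in units of the ring's radius $\rho_0$, we get
$$\zeta''+\Lambda h(u)\bar\zeta^{\,n-1}=0,\qquad \zeta(0)=e^{i\vartheta},\quad\zeta'(0)=0,\qquad \Lambda=Aa\rho_0^{\,n-2}. \tag{3}$$

We call the rays with polar angle $\phi=2j\pi/n$ *ridges*, and those with $\phi=(2j+1)\pi/n$ *valleys*. The open region between two consecutive ridges is a *sector*. We shall see that a geodesic reaching the singularity $|\zeta|=\infty$ eventually stays in one sector, which is its outcome channel.

Two numbers measure the fractal structure.

- $N$ is the largest number of *bounces*, that is local maxima of $|\zeta|$, made by a particle of the ring. This is the level of the fractal as defined in [11].
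- $M$ is the number of changes of outcome around the ring. Precisely, it is the largest $m$ for which there are angles $0\le\vartheta_0<\dots<\vartheta_m<2\pi$ whose particles all reach the singularity by $u=1$, consecutive ones in different channels.

Put
$$D=\Lambda^{\gamma}\int_0^1h(u)^{2/(n+2)}\,du,\qquad \gamma=\frac{n+2+2p}{(n+2)(p+2)}. \tag{4}$$

**Theorem.** *There are constants $0<c<C$, depending only on $n$ and $p$, such that for every profile (2) and all sufficiently large $\Lambda$,*
$$cD\le N\le CD,\qquad e^{cD}\le M\le e^{CD}. \tag{5}$$
*Moreover, the smallest angular distance between two particles that end in different channels lies between $e^{-CD}$ and $e^{-cD}$.*

Below, a "constant" depends only on $n$ and $p$. We always take $\Lambda$ as large as required, and this threshold may depend on $k$.

## 3 Reduction to an almost constant profile

Put $t=u/\varepsilon$ and $Z=r_0\zeta$, where $\Lambda\varepsilon^{p+2}=r_0^{\,n-2}$ and $r_0$ is fixed below. Then
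$$Z_{tt}=-H\bar Z^{n-1},\qquad H=t^pk(\varepsilon t),\qquad Z(0)=r_0e^{i\vartheta},\quad Z_t(0)=0 .$$
The limit $\Lambda\to\infty$, in which $H=t^p$, will be called the *model*. The substitution
$$Z=gw,\qquad s=\int_0^t g^{-2}dt,\qquad g=H^{-1/(n+2)}$$
gives, with a dot for $d/ds$,
$$\ddot w=-\bar w^{\,n-1}-Q(s)\,w,\qquad Q=g^3g_{tt}. \tag{6}$$
The instant $u=1$ corresponds to $s_*=r_0^{-(n-2)\gamma}D$. It therefore suffices to prove the theorem with $s_*$ in place of $D$.

In the model, with $\beta=p/(n+2)$,
$$g=t^{-\beta},\qquad s=\frac{t^{1+2\beta}}{1+2\beta},\qquad Q=\frac q{s^2},\qquad q=\frac{\beta(\beta+1)}{(1+2\beta)^2}<\frac14 .$$
We fix $r_0$ so small that all ring solutions of the model are regular up to $s=1$.

In general, $g$ is $t^{-\beta}$ times a smooth positive function of $\varepsilon t\in[0,1]$. Hence, for $s\ge1$ and uniformly in $\varepsilon$, the function $Q$ and its derivatives are $O(s^{-2})$, while $\dot g/g$ and its derivatives are $O(s^{-1})$. All of them converge locally uniformly to their model values. The convergence is therefore uniform on $[1,s_*]$.

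We extend $Q$ by $q/s^2$ for $s>s_*$. Then
$$\sup_{s\ge1}|Q-q/s^2|\to0,\qquad\int_1^\infty|Q-q/s^2|\,ds\to0\qquad(\Lambda\to\infty). \tag{7}$$
In particular $|Q|\le\frac12$ for $s\ge1$.

Write $w=\rho e^{i\phi}$ and define
$$V=\tfrac1n\rho^n\cos n\phi,\qquad E=\tfrac12|\dot w|^2+V,\qquad L=\rho^2\dot\phi,$$
$$K=\cos n\phi+\frac{nL^2}{2\rho^{n+2}}=\frac{n(E-\dot\rho^2/2)}{\rho^n}.$$
Equation (6) gives
$$\dot L=\rho^n\sin n\phi,\qquad \ddot\rho=\frac{L^2}{\rho^3}-\rho^{n-1}\cos n\phi-Q\rho,$$
$$\dot E=-Q\rho\dot\rho,\qquad \dot K=-\frac{n(n+2)L^2\dot\rho}{2\rho^{n+3}}. \tag{8}$$
Solutions with $Q=0$ are called *autonomous*. They are invariant under time reversal and under the scaling $w(s)\mapsto\lambda w(\lambda^{n/2-1}s)$, which multiplies $E$ by $\lambda^n$.

Let $\mathcal E$ be the open set of states $(w,\dot w)$ with $\dot\rho>0$ and $K\rho^{n-2}<-1$.

**Lemma 1.** *Let $|Q|\le\frac12$.*

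*(i) A solution in $\mathcal E$ stays in $\mathcal E$, hence in one of the cones $\cos n\phi<0$, and blows up within a time depending only on $n$.*

*(ii) An autonomous solution launched radially outwards in a cone $\cos n\phi\le0$, possibly from the origin, stays in that cone and enters $\mathcal E$.*

*(iii) Given $E_1$, the following holds for all large $R$. Suppose a solution is within distance $1$ of a state with $\rho=R$, $\dot\rho\ge0$, $E\le E_1$. Then it stays in the sector of that state and enters $\mathcal E$ within unit time, with $R/2<\rho<2R$ until then.*

*Proof.* (i) In $\mathcal E$ the function $K$ does not increase, and
$$\ddot\rho\ge-K\rho^{n-1}-\tfrac12\rho\ge-\tfrac12K\rho^{n-1}>0 .$$
So $\mathcal E$ is forward invariant. The ratio $\xi$ of $\rho$ to its initial value satisfies $\ddot\xi\ge\frac12\xi^{n-1}$ with $\xi=1$, $\dot\xi>0$ initially, and blows up in bounded time.

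(ii) Initially $K\le0$. For a start at the origin this holds as a limit, since $L=O(s^{n+1})$. While $\dot\rho>0$ we have $\cos n\phi\le K\le0$, hence $\ddot\rho\ge0$. Thus $\rho\to\infty$. Also $K$ cannot stay zero, since that would force $L\equiv0$, $\sin n\phi=0$ and $K=-1$. So the solution enters $\mathcal E$.

(iii) Apply the scaling that turns radius $R$ into radius $1$. As $R\to\infty$, the term with $Q$ disappears, and the data accumulate on the compact set $\rho=1$, $\dot\rho\ge0$, $E\le0$. Autonomous solutions with these data have $V\le0$ and
$$(\rho^2/2)^{\cdot\cdot}=|\dot w|^2-nV\ge|\dot w|^2 .$$
After a short fixed time they therefore have $1\le\rho<2$, $\dot\rho>0$ and $K<0$, with uniform margins. Since $K$ is scale invariant, the original solution has $K\rho^{n-2}<-1$ when $R$ is large. ∎

We say that a ring solution is *confined* up to time $s$ if $\rho<R$ on $[1,s]$. The next lemma shows that confined solutions keep a positive energy, even after the rapid change of the profile at the wavefront.

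**Lemma 2.** *There are positive constants $E_0,E_1,R,s_1$, with $R$ as in Lemma 1(iii), such that a ring solution confined up to time $s$ has $E(s)\le E_1$. If $s\ge s_1$, it also has $E(s)\ge E_0$.*

*Proof.* The function $F=E+q\rho^2/(2s^2)$ satisfies
$$\dot F=-q\rho^2/s^3-(Q-q/s^2)\rho\dot\rho. \tag{9}$$
Choose $E_1>0$ larger than all model values of $F(1)+1$. Then choose $R$ as in Lemma 1(iii), larger than all model values of $\rho(1)+1$. While $\rho\le R$ and $E\le E_1$ the velocity is bounded, so by (7) the last term of (9) contributes $o(1)$ in total. Hence $E\le F\le F(1)+o(1)<E_1$ throughout the confinement.

For the lower bound, consider in the model
$$P=t\big(\tfrac12|Z_t|^2+t^pV(Z)\big)+\frac{p+1}{n}\mathrm{Re}(\bar ZZ_t),\qquad P_t=\Big(\frac12+\frac{p+1}n\Big)|Z_t|^2 .$$
Since $P=0$ initially, compactness of the ring gives a constant $P_0>0$ with $P\ge P_0$ for $s\ge1$. In terms of $w$,
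$$P=(1+2\beta)\,sE+c_1\rho\dot\rho+c_2\rho^2/s$$
with constants $c_1,c_2$.

Suppose $\rho\le R+1$ up to time $2s_0$, and integrate this identity over $[s_0,2s_0]$. Since $E\le F\le F(s_0)$ there,
$$P_0s_0\le\tfrac32(1+2\beta)s_0^2F(s_0)+\text{const}.$$
So $F(s_0)\ge c_3/s_0$ for large $s_0$, with a constant $c_3>0$.

A true ring solution confined up to $s\ge2s_0$ is $o(1)$-close to the model solution on $[1,2s_0]$. By (9),
$$E(s)\ge c_3/s_0-qR^2/s_0^2-o(1).$$
Fix $s_0$ so that $c_3/s_0>qR^2/s_0^2$, and put $s_1=2s_0$. ∎

By Lemmas 1 and 2, a ring solution either is confined forever or blows up in a definite sector. In particular, *a solution that leaves a sector at time $s$ is confined up to $s$.*

## 4 Crossing of the symmetry lines

The ridges and valleys form $n$ lines through the origin, which we call *mirrors*. They divide the plane into $2n$ *chambers*, two in each sector.

Equation (6) is invariant under reflection in each mirror, whatever $Q$ is. By uniqueness, a solution that is not contained in a mirror crosses every mirror transversally. This applies to all ring solutions with $0<\vartheta<\pi/n$. It has three consequences.

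**(a)** A sector is the intersection of two half-planes bounded by mirrors. Hence the set of solutions that leave it is open, and the exit time is continuous on this set, even for an exit through the origin.

**(b)** Suppose a solution passes through the origin. Any nearby solution crosses each mirror exactly once during a short interval. So it either hits the origin too, or goes round it on one side, crossing $n$ consecutive rays and ending in the opposite chamber.

**(c)** We say that a solution makes a *run* if it crosses a given sequence of consecutive rays, in one sense of rotation, without touching the origin. A run persists under small changes of the solution. Consider a limit of solutions that make the same run in bounded time and in a bounded region. Either it makes this run too, or it hits the origin before completing it. In the second case (b) applies, and the nearby runs go round the origin in their own sense of rotation.

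By (7), for any $\delta>0$ there is a constant $s_2\ge s_1$ with $|Q|\le\delta$ for $s\ge s_2$. For small $\delta$, solutions starting in a compact set follow the autonomous ones closely, together with their velocities, over any fixed time during which the latter stay bounded. Runs and entry into $\mathcal E$ survive such a perturbation.

**Lemma 3.** *Let $\mathcal K$ be a compact set of states with $E>0$. There are $T_0,\delta>0$ such that, if $|Q|\le\delta$, no solution stays in $\mathcal K$ and in one closed chamber for a time $T_0$.*

*Proof.* Otherwise a limit gives a bounded autonomous solution with $E>0$ that stays in a closed chamber forever. There $L$ is monotone by (8). So a solution in its $\omega$-limit set has $\rho^n\sin n\phi\equiv0$ and moves on the two boundary rays.

This solution cannot reach the origin, since $E>0$ would carry it out of the chamber. It therefore stays on one open ray and satisfies $\ddot\rho=\pm\rho^{n-1}$. That equation has no positive solution bounded on the whole real line. ∎

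We take $\mathcal K=\{\rho\le R,\ E_0\le E\le E_1\}$. After time $s_2$, a confined ring solution then crosses a ray at least once in every interval of length $T_0$.

## 5 A geodesic joining two channels when $n$ is even

For odd $n$, passage through the origin reverses the sign of $\cos n\phi$, and this will supply the escaping geodesics we need. For even $n$ it does not, and we use instead an autonomous solution that joins two channels which are not opposite.

Let $n\ge4$ be even and $\alpha=\pi/(2n)$. Denote by $w_b=x+iy$ the autonomous solution with
$$w_b(0)=e^{i\alpha},\qquad\dot w_b(0)=-b\,e^{i\alpha},\qquad b>0 .$$
By Lemma 1(ii) and time reversal, it comes from infinity in the sector $0<\phi<2\pi/n$.

**Lemma 4.** *There is $b_*>0$ such that, for every $b\ge b_*$, the solution $w_b$ reaches the imaginary axis at a time $s_b>0$, with $L>0$ on $(0,s_b]$. For $b=b_*$ it meets this axis perpendicularly.*

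*Proof.* Put $\sigma=\sin\alpha\le\sin(\pi/8)$. Call $b$ *admissible* if $b^2\ge12/25$, if $w_b$ reaches $x=0$ at a first time $s_b$ with $\dot y(s_b)<0$, and if
$$\dot x^2>\tfrac{25}{32}b^2,\qquad \dot y>-1.1\,b\sigma,\qquad y<\sigma\qquad(0<s\le s_b). \tag{10}$$
Large $b$ are admissible, because the trajectory is then almost straight. Admissibility is an open condition within $b^2\ge12/25$.

Let $b_*$ be the infimum of the values above which all $b$ are admissible. For every $b\ge b_*$, the conditions hold with equality allowed. In particular $|\dot x|\ge\kappa=\sqrt{3/8}$ and $s_b\le1/\kappa$.

*The angle increases.* Write $\dot w=-|\dot w|e^{i\chi}$ with $|\chi|<\pi/2$. By (10), $\tan\chi<1.25\,\sigma<\tan2\alpha$, so $\chi<2\alpha$. By (8), $L$ increases from zero until the valley $\phi=2\alpha$ is reached. Afterwards $L=\rho|\dot w|\sin(\phi-\chi)$ stays positive, and the origin cannot be hit, since that would require $\phi\to\chi$. Thus $\phi$ increases from $\alpha$ to $\pi/2$, and
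$$\rho\le\sigma/\sin\phi\le1 .$$

*The inequalities (10) remain strict.* We have $\ddot y=\mathrm{Im}\,w^{n-1}$. This is negative only if $\phi>\pi/(n-1)$, which requires $x<\sigma\cot\frac\pi{n-1}$.

For fixed $y>0$, the minimum of $\mathrm{Im}\,w^{n-1}$ over $x\ge0$ is attained where $\mathrm{Im}\,w^{n-2}=0$. These points include $x=0$, because $n$ is even. At each of them $|\mathrm{Im}\,w^{n-1}|=y\rho^{n-2}$ and $\sin\phi\ge\sin\frac\pi{n-2}$. Hence the total decrease of $\dot y$ is at most
$$\frac{\sigma^2}{\kappa}\Big(\frac{\sigma}{\sin\frac\pi{n-2}}\Big)^{n-2}\cot\frac\pi{n-1}\ \le\ \lambda:=\frac{0.087\,\sigma^2}{\kappa}.$$
Indeed, the factor multiplying $\sigma^2/\kappa$ is less than $0.085$ for $n=4$. For $n\ge6$ we have $\sin\frac\pi{n-2}\ge2\sigma$, so it is at most $2^{2-n}\cot\frac\pi{n-1}<0.087$.

Since $\dot y(0)=-b\sigma$ and $\dot y(s_b)\le0$, it follows that
$$-1.08\,b\sigma\le-b\sigma-\lambda\le\dot y\le\lambda. \tag{11}$$
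This gives the second inequality of (10).

Next, $V>0$ requires $\phi>3\alpha$, where $\rho\le\sigma/\sin3\alpha<0.415$ and so $2V<0.015$. Therefore
$$\dot x^2=b^2-2V-\dot y^2>0.79\,b^2,$$
which gives the first inequality.

Finally, $\ddot y\le1$ implies $\dot y\le\min(s-b\sigma,\lambda)$. So $y<\sigma$ for $0<s\le b\sigma$, and afterwards
$$y-\sigma\le-\tfrac12b^2\sigma^2+\lambda/\kappa\le(-0.24+0.232)\,\sigma^2<0 .$$

*The value $b^2=12/25$ is not reached.* With $W=\frac1n\mathrm{Im}\,w^n$, the equation of motion gives
$$\dot\chi=\frac{\dot W}{b^2-2V},\qquad\dot W=-\rho^{n-1}|\dot w|\sin\big((n-1)\phi+\chi\big).$$
By (11), $-0.232\,\sigma^2\le\chi<2\alpha$. So, as $\phi$ goes from $\alpha$ to $2\alpha$, the function $W$ decreases monotonically from $1/n$ to $0$.

On this interval put $z=(2\cos\alpha-1)(\phi-\alpha)/\alpha$. Concavity of the sine gives $\sin\phi\ge\sigma(1+z)$, whence
$$-V\le\rho^n(\phi-\alpha)\le\frac{\alpha}{2\cos\alpha-1}\,\frac z{(1+z)^4}\le\frac{\pi/8}{0.847}\cdot\frac{27}{256}<\frac1{20}.$$
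At $\phi=2\alpha$ we therefore have
$$-0.232\,\sigma^2\le\chi\le\alpha-\frac1{n(b^2+0.1)} .$$
Using $n\sigma^2\le\pi^2/16$, we obtain $1/(b^2+0.1)<1.715$, that is $b^2>0.483$.

Thus $b_*^2>12/25$, and (10) holds strictly at $b_*$. By the definition of $b_*$, the remaining condition must fail there, so $\dot y(s_{b_*})=0$. ∎

By reflection and time reversal,
$$w_{b_*}(2s_{b_*}-s)=-\bar w_{b_*}(s). \tag{12}$$
This solution therefore runs counterclockwise from the angle $\alpha$ to the angle $\pi-\alpha$, and then escapes in the sector $\pi-2\pi/n<\phi<\pi$.

## 6 Escape of geodesics into a new channel

Let $n\ge3$ be arbitrary again, and let $s_3>s_2$ be a constant to be chosen. We call a closed interval $J\subset(0,\pi/n)$ of ring angles a *gate* if its solutions leave a sector $S$ at times $s_{\rm out}(\vartheta)\ge s_3$, continuous in $\vartheta$, in the following way.

- The interior solutions all leave through the same ridge $\ell$, away from the origin, after crossing the valley of $S$ at least twice during their stay.
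- The two end solutions leave through the origin, one from each chamber of $S$.

Put $\nu=\lfloor(n-1)/2\rfloor$. Let $S'$ be the sector lying $\nu$ places from $S$ in the direction of $\ell$.

**Lemma 5.** *The constants $\delta$ and $s_3$ can be chosen so that every gate contains an interior solution which runs from $\ell$ into $S'$, stays there, and blows up within a constant time after $s_{\rm out}$.*

*Proof.* The states at $s_{\rm out}$ lie in $\mathcal K$. We use the following observation.

($*$) Take a compact set of states whose autonomous solutions, run backwards, enter $\mathcal E$. For small $\delta$, the solutions of (6) through these states blow up backwards within a constant time $T_1$. Hence no ring solution takes such a state at a time $s\ge s_3$, provided $s_3>s_2+T_1$.

By Lemma 1(ii) and ($*$), both end solutions arrive at the origin from directions with $\cos n\phi>0$.

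*Odd $n$.* Take the end solution that arrives from the chamber not adjacent to $\ell$. It leaves the origin in the opposite direction. This direction lies in $S'$, and there $\cos n\phi<0$. By Lemma 1(ii), for small $\delta$ the solution stays in $S'$ and enters $\mathcal E$ within a constant time. Nearby interior solutions go round the origin on the side of $\ell$, by (b), and then do the same.

*Even $n$.* By symmetry we may take
$$S:\ \phi_\ell<\phi<\pi,\qquad \ell:\ \phi=\phi_\ell=\pi-2\pi/n,\qquad S':\ 0<\phi<2\pi/n .$$
Rescale each state crossing $\ell$ clockwise to $E=1$. Describe it by its radius $r\ge0$ and by the angle $\chi\in(\phi_\ell,\phi_\ell+\pi)$ defined by $\dot w=-|\dot w|e^{i\chi}$. At $r=0$, the angle $\chi$ is the direction from which the solution arrives.

The gate then gives a path $\Gamma$ in the half-plane $r\ge0$. Its endpoints are $(0,\chi_1)$ and $(0,\chi_2)$, with
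$$\phi_\ell<\chi_1<\phi_\ell+\alpha,\qquad\pi-\alpha<\chi_2<\pi .$$
We construct two fixed curves that together must cross $\Gamma$.

The first comes from the reflected solutions $-\bar w_b$, $b\ge b_*$. They come from infinity in $S$ and cross $\ell$ clockwise, by Lemma 4. As $b\to\infty$, the rescaled starting point tends to the origin, and the crossing state tends to $(0,\pi-\alpha)$. Adding this limit, we get a compact curve $\Gamma_-$. By ($*$), the path $\Gamma$ does not meet it.

The second comes from the time-reversed solutions $w_b$. Let $[b_*,b^*)$, with $b^*\le\infty$, be the maximal interval on which $w_b$ runs from its starting point across $\ell$. The reversed crossing states form a curve $\Gamma_+$. By (12), it begins at the same point as $\Gamma_-$.

If $b^*<\infty$, these runs stay in a bounded region and take a bounded time, by Lemmas 1(iii) and 3 applied to their range of energies. By (c), the solution $w_{b^*}$ then hits the origin from a direction $\phi'\in(0,\phi_\ell)$. If $b^*=\infty$, the rescaled limit does so with $\phi'=\alpha$. In either case $\Gamma_+$ ends at $(0,\phi'+\pi)$.

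The endpoints interlace:
$$\chi_1<\pi-\alpha<\chi_2<\phi'+\pi .$$
By the Jordan curve theorem, $\Gamma$ meets $\Gamma_-\cup\Gamma_+$, and hence meets $\Gamma_+$.

It cannot do so in a fixed small neighbourhood of the endpoint $(0,\phi'+\pi)$. A solution with such a state has just run straight through $S$, crossing the valley only once, which the definition of a gate excludes.

So $\Gamma$ meets a fixed compact part of $\Gamma_+$ on which $r>0$. The autonomous solutions through that part run from $\ell$ into $S'$, stay there, and enter $\mathcal E$. The same holds for their rescalings to energies in $[E_0,E_1]$. For small $\delta$, the ring solution at the intersection does likewise within a constant time. ∎

## 7 The number of outcomes and of bounces

### 7.1 Branching of the outcomes

We call a closed interval of ring angles a *window* for a sector $S$ if it has the following properties.

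- Its solutions enter $S$ through one ridge, away from the origin, at continuous times $s_{\rm in}(\vartheta)\ge s_3$.
- The solution at one end runs straight through $S$.
- The solution at the other end stays in $S$ and blows up there.

*Every gate contains a window.* Start from the angle given by Lemma 5. Move towards the end of the gate whose solution arrives from the chamber adjacent to $\ell$, for as long as the solutions run from $\ell$ into $S'$. By Lemma 3, these runs take a time at most $nT_0$.

By (c), the solution at the limiting angle hits the origin. It arrives from a chamber lying after the valley of $S$ and before $S'$. The nearby runs continue for $n$ rays from that chamber. The far ridge of $S'$ is the $(2\nu+1)$-th ray after the valley of $S$, and $2\nu+1\le n$. So these solutions run straight through $S'$.

We thus obtain a window for $S'$ in the interior of the gate, with $s_{\rm in}\le s_{\rm out}+nT_0$.

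*Every window contains two gates.* For a solution that leaves $S$, let $\mu$ be the number of its crossings of the valley during the stay. Add $\frac12$ if it leaves through the origin. By (b), the function $\mu(\vartheta)$ is locally constant where it is an integer. Near an angle where it is a half-integer, it takes only that value and the two adjacent integers.

Move from the end where $\mu=1$ to the first angle $\vartheta^*$ whose solution never leaves $S$. That solution cannot enter $\mathcal E$, since its neighbours would then stay in $S$ too. It is therefore confined forever. Consequently $s_{\rm out}\to\infty$ as $\vartheta\to\vartheta^*$, and $\mu\to\infty$ by Lemma 3.

For an integer $m\ge2$, take the first angle with $\mu\ge m+\frac12$, and the last angle before it with $\mu\le m-\frac12$. At these angles equality holds, and between them $\mu=m$. They bound a gate $J_m$, on which
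$$s_{\rm out}\le s_{\rm in}+(m+1)T_0 .$$
The gates $J_2$ and $J_3$ have disjoint interiors and different exit ridges. They therefore contain windows for the two sectors lying $\nu$ places on either side of $S$. These sectors are different, because $0<2\nu<n$.

*The ring contains a gate.* In the model, the particle $\vartheta=0$ moves along the real axis and passes through the origin in finite time. So the particle with a fixed small $\vartheta_a>0$ leaves the sector $0<\phi<2\pi/n$ within a constant time. The particle $\vartheta=\pi/n$ moves outwards along the valley and enters $\mathcal E$. Both facts persist for large $\Lambda$. The preceding argument thus applies to $[\vartheta_a,\pi/n]$, with the stay beginning at $s=0$.

The signed distance of $Z$ from a mirror obeys a linear second-order equation. For a confined solution its coefficient is bounded on any fixed time interval. By Sturm comparison, the number of valley crossings in such an interval is bounded by a constant. Hence, for a sufficiently large constant $m$, the interval $J_m$ is defined and has $s_{\rm out}\ge s_3$. It is a gate, and by Lemma 3 its exit times are bounded by a constant.

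Iterating these steps, we obtain $2^j$ disjoint windows at the $j$-th stage. Each contains a particle that reaches the singularity by the time
$$\text{const}+j(n+4)T_0 .$$
The windows come in $2^{j-1}$ pairs. Each pair lies in its own window of the previous stage and has two different channels. Thus $M\ge2^{j-1}$ whenever the displayed time is less than $s_*$. This proves $M\ge e^{cs_*}$.

### 7.2 The cut-off of the fractal

Suppose the particle $\vartheta$ reaches the singularity by the time $s_*$. It first reaches $\rho=R$ at some earlier time, and until then its state is bounded by a constant.

By Gronwall's inequality, every particle with $|\vartheta'-\vartheta|\le e^{-Cs_*}$ is within distance $1$ of its state at that time. By Lemma 1(iii), such a particle stays in the same sector, so it cannot end in another channel.

Particles with different outcomes are therefore at least $e^{-Cs_*}$ apart, and $M\le2\pi e^{Cs_*}$. Conversely, the lower bound on $M$ gives two such particles at most $2\pi e^{-cs_*}$ apart. After adjusting $c$ and $C$, this proves all the assertions except those on $N$.

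### 7.3 Radial bounces

A bounce requires $\cos n\phi\ge0$, so none occurs in $\mathcal E$.

We also note that no non-zero autonomous solution has constant $\rho$. By (8), such a solution would have $L^2=\rho^{n+2}\cos n\phi$. Conservation of $E$ would then make $\phi$ constant, giving $L=0$ and $\cos n\phi=\sin n\phi=0$.

*Upper bound.* We claim that the number of bounces per unit interval of $s$ is bounded by a constant. Otherwise there is a sequence of profiles, values of $\Lambda$ and ring solutions with unboundedly many bounces in intervals of shrinking length. We may take $\Lambda$ so large along the sequence that the coefficients converge to those of the model with all derivatives.

The states at the bounces are bounded, by Lemmas 1 and 2. Passing to a subsequence, we have two cases.

- The times tend to infinity. The limit is an autonomous solution, and it is non-zero because $E\ge E_0$ or $\rho\ge R/2$. By Rolle's theorem, all derivatives of $\rho^2$ vanish at one instant. Analyticity makes $\rho$ constant, which is impossible.
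- The times stay bounded. The limit is a ring solution of the model, analytic in $t$ up to $t=0$, and in the same way $|Z|$ is constant. For $p=0$ this was just excluded. For $p>0$, the radius $\rho=t^\beta|Z|$ would reach $R$ and the solution would blow up, a contradiction.

Hence $N\le Cs_*$.

*Lower bound.* Section 7.1 provides a solution $\vartheta^*$ that is confined throughout the wave. We claim that, after a constant time, it bounces in every interval of some constant length.

Otherwise, along a sequence as above, $g\rho$ is monotone on ever longer and later intervals. Since $\dot g/g\to0$, the limit is a bounded autonomous solution with $E\ge E_0$ and monotone $\rho$. On its $\omega$-limit set $\rho$ is constant, which is impossible.

Hence $N\ge cs_*$, and the theorem is proved. ∎

## 8 Conclusions

We have shown that the smearing of chaos is governed by the single quantity
$$D=(Aa\rho_0^{\,n-2})^{\gamma}\int_0^1h^{2/(n+2)}du .$$
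The fractal has of order $D$ levels, the outcome changes $e^{\Theta(D)}$ times around the ring, and the finest structure has angular size $e^{-\Theta(D)}$.

For the square profile, $D$ is proportional to $\sqrt a$. The duration needed for $j$ bounces thus grows like $j^2$, for every $n\ge3$. This agrees with the almost equal spacing of the thresholds for $\sqrt a$ reported in [11] for $n=3$, namely $6.3,\ 9.3,\ 12.2,\ 15.1,\ 18.0,\ 21.0$.

The square-root law holds only for a discontinuous front. The exponent $\gamma$ decreases from $\frac12$ towards $2/(n+2)$ as the front becomes smoother. For $n=3$ it equals $\frac12,\frac7{15},\frac9{20}$ when $p=0,1,2$.

The impulsive limit is also not uniform in space. For any fixed $a>0$, the number $M$ grows like $\exp\big(\Theta(\rho_0^{(n-2)\gamma})\big)$ with the radius of the ring. Shortening the wave moves the fractal structure outwards, to radii beyond the scale $(Aa)^{-1/(n-2)}$, and it disappears only for the exact impulse.

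We have not computed the constants $c$ and $C$, nor shown that $D^{-1}\ln M$ has a limit. Fronts vanishing to infinite order are not covered. For a wave whose profile decays continuously to zero at the rear, the lower bounds apply to the whole wave, but the upper bounds have been proved only up to a fixed fraction of its duration.
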